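\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Rz}{\mathbb{R}}
\newcommand{\Nz}{\mathbb{N}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\us}{\mathrm{us}}

\title[Stability of stretched carbon nanotubes]{A short proof of the stability of stretched carbon nanotubes and of the Cauchy-Born rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Friedrich, Mainini, Piovano, and Stefanelli proved that, under moderate tension, optimal periodic zigzag nanotubes are strict local minimizers of a configurational energy with two- and three-body terms. We give a short, self-contained proof of this theorem. The energy of an atom is bounded from below by an affine function of the Gram matrix of its three bonds, and the resulting quadratic form is shown to be nonnegative by completing a square. The argument gives constants independent of the tube diameter, as well as minimality among large perturbations which preserve the bond graph.
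\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A carbon nanotube is a hexagonal network of atoms closed up into a long cylinder. In molecular mechanics it is described by the positions of its atoms, and its energy is a sum of two-body terms, which favor bonds of unit length, and three-body terms, which favor bond angles of $2\pi/3$. Computations of elastic properties usually presume that a stretched tube remains periodic, so that all atoms follow the macroscopic deformation. This presumption is the {\it Cauchy-Born rule}. Justifying it is delicate because the three angles at an atom of a tube cannot all equal $2\pi/3$. The structure is therefore stressed even when no load is applied.

Mainini, Murakawa, Piovano, and Stefanelli identified the optimal unstretched tubes within periodic families, tested their stability numerically \cite{MMPS}, and proved it for a restricted class of perturbations \cite{MMPS-new}. The general result is due to Friedrich, Mainini, Piovano, and Stefanelli \cite[Theorem 3.3]{FMPS}: under small tension, the optimal periodic zigzag tube is a strict local minimizer with respect to {\it all} small perturbations, uniformly in the length of the sample. Their proof, surveyed in \cite{review}, distributes the energy over cells of eight atoms. It combines a convexity analysis of the cell energy in $\Rz^{24}$, a symmetrization of cells, asymptotics for the Hessian of a reduced energy, and two estimates on dihedral angles. To our knowledge it is the only proof so far. Related work includes the stability criteria for objective structures in \cite{SS}, applied there numerically to a chiral tube, and the computer-assisted results on individual capped tubes in \cite{ACW}.

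The aim of this paper is to prove the theorem of \cite{FMPS} without any of these steps (Theorem \ref{th: local}). Our argument rests on two observations. First, the energy of one atom is a function of the {\it Gram matrix} of its three bonds, and near the planar honeycomb this function is convex, hence lies above its tangent planes. Secondly, Gram matrices are quadratic in the atomic positions. Summing the tangent-plane inequality over the atoms thus bounds the energy increment from below, with no remainder, by a quadratic form which acts separately on the three components of the displacement. The equilibrium equations of the tube turn this form into a sum of nonnegative terms.

The proof gives more than the original statement. The upper end of the range of stretching and the size of the perturbations do not depend on the diameter. In fact, perturbations need not be small at all, provided that they preserve the bond graph and produce no bond shorter than $0.9$ (Theorem \ref{th: graph}).

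Both observations have antecedents. Certifying rigidity by a positive semidefinite stress form whose kernel consists of affine functions is Connelly's method \cite{Connelly}; see also \cite{CW}, and \cite{DSTT,OT} for periodic frameworks. In nonlinear elasticity, convexity in the Cauchy-Green tensor is known to imply minimality of equilibria whose second Piola-Kirchhoff stress is pointwise positive \cite{GNRT}. The self-stress of nanotubes is studied in \cite{Favata}, and an atom-by-atom summation of the energy, in angular variables, is the basis of \cite{MMPS-new}. The point of the present paper is that the stress of a nanotube, although indefinite at each atom, is nonnegative after summation. This comes from the spectral gap of a cycle, that is, from the discrete Wirtinger inequality \cite{FTT}. None of the results just quoted is needed in the proofs.

Section \ref{sec: geometry} describes the model and Section \ref{sec: results} states the results. In Section \ref{sec: proof} we formulate three auxiliary statements and deduce the theorems from them. These statements are proved in Sections \ref{sec: convexity} and \ref{sec: stress}.

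\section{Carbon-nanotube geometry}\label{sec: geometry}

The setting is that of \cite{FMPS}, with a different labeling of the atoms. A {\it configuration} is a set $\mathcal C=C_n+Le_1\Zz\subset\Rz^3$, where $L>0$ is the period, $e_1=(1,0,0)$, and $C_n$ consists of $n$ points, one from each orbit of the translation by $Le_1$.

\subsection{Configurational energy}
The two-body potential $v_2:(0,\infty)\to[-1,\infty)$ is smooth, vanishes on $[1.1,\infty)$, takes the value $-1$ exactly at $1$, and satisfies $v_2''(1)>0$. The three-body potential $v_3:[0,2\pi]\to[0,\infty)$ is smooth and symmetric about $\pi$, vanishes exactly at $2\pi/3$ and $4\pi/3$, and satisfies $v_3''(2\pi/3)>0$. Distinct atoms $x,y\in\mathcal C$ are {\it bonded}, written $x\sim y$, if $|x-y|<1.1$. The energy per period is
\begin{equation}\label{E}
E(\mathcal C)=\sum_{x\in C_n}\Big(\frac12\sum_{y\sim x}v_2(|y-x|)+\sum_{\{y,z\}:\ y,z\sim x}v_3(\sphericalangle yxz)\Big),
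\end{equation}
where the last sum runs over unordered pairs of distinct atoms and $\sphericalangle yxz\in[0,\pi]$.

\subsection{Geometry of zigzag nanotubes}
Fix an integer $\ell\ge4$. We label atoms by $\xi=(r,k)\in\Gamma:=\Zz\times(\Zz/2\ell\Zz)$ and set $s(\xi):=(-1)^{r+k}$. The {\it neighbors} of $\xi$ are
\[
\xi_0:=(r+s(\xi),k),\qquad \xi_1:=(r,k+1),\qquad \xi_2:=(r,k-1).
\]
This makes $\Gamma$ a connected graph, and each map $\xi\mapsto\xi_i$ is a bijection which reverses the sign $s$. The labels with a given $r$ form a cycle of length $2\ell$, called a {\it ring}. For a function $f$ on $\Gamma$ we write $D_if(\xi):=f(\xi_i)-f(\xi)$.

Given parameters $p=(\lambda_1,\sigma,h)$, put
\[
\lambda_2:=\sqrt{\sigma^2+h^2},\qquad \mu(p):=2(\lambda_1+\sigma),\qquad \rho:=\frac{h}{2\sin(\pi/2\ell)}.
\]
The {\it zigzag nanotube} $\mathcal F_p$ is the image of the map $X=(X^1,X^2,X^3):\Gamma\to\Rz^3$,
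\begin{equation}\label{X}
X(r,k):=\Big(r(\lambda_1+\sigma)+s(r,k)\frac\sigma2,\ \rho\cos\frac{k\pi}\ell,\ \rho\sin\frac{k\pi}\ell\Big).
\end{equation}
Up to a translation, this is the tube $\mathcal F_{\lambda_1,\lambda_2,\mu}$ of \cite{FMPS}, with minimal period $\mu=\mu(p)$. We regard it as a configuration with $L=m\mu$ and $n=4m\ell$, where $m\in\Nz$ is arbitrary. As in \cite{FMPS}, the parameters range over
\[
P:=\big\{p \,|\ h>0,\ \lambda_1,\lambda_2\in(0.9,1.1),\ \mu(p)\in(2.6,3.1)\big\}.
\]
On $P$ we have $0.2<\sigma<0.65$ and $h>0.62$.

Neighbors are at distance $\lambda_1$ or $\lambda_2$, while all other pairs of atoms are more than $1.14$ apart. Indeed, the atoms lie in planes perpendicular to $e_1$, whose spacings alternate between $\lambda_1$ and $\sigma$. Two atoms which are not neighbors are therefore either separated axially by at least $\mu/2>1.3$, or their labels $k$ differ by at least $2$. In the latter case their distance is at least $2\rho\sin(\pi/\ell)=2h\cos(\pi/2\ell)>1.14$. Hence, the bond graph of $\mathcal F_p$ is $\Gamma$.

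The three bonds $D_iX(\xi)$ at an atom have axial components
\begin{equation}\label{axial}
D_0X^1=s\lambda_1,\qquad D_1X^1=D_2X^1=-s\sigma.
\end{equation}
The first bond is parallel to $e_1$, and the other two project onto adjacent sides of a regular $2\ell$-gon of side length $h$. In particular, the three bonds are linearly independent, and their Gram matrix $(D_iX\cdot D_jX)_{i,j=0,1,2}$ equals
\begin{equation}\label{gram}
G_\ell(p):=\begin{pmatrix}
\lambda_1^2&-\lambda_1\sigma&-\lambda_1\sigma\\
-\lambda_1\sigma&\sigma^2+h^2&\sigma^2-h^2\cos\frac\pi\ell\\
-\lambda_1\sigma&\sigma^2-h^2\cos\frac\pi\ell&\sigma^2+h^2
\end{pmatrix}
\end{equation}
at every atom. The bond angles are $\alpha$, $\alpha$, and $\beta$, where $\cos\alpha=-\sigma/\lambda_2$ and $\sin(\beta/2)=\sin\alpha\cos(\pi/2\ell)$. Since $\sin(\beta/2)<\sin(\pi-\alpha)$ and both arguments are acute,
\begin{equation}\label{defect}
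2\alpha+\beta<2\pi.
\end{equation}

\section{Main results}\label{sec: results}

Throughout, the constants $\ell_0$, $\delta$, and $\eta$ depend only on $v_2$ and $v_3$. We begin by identifying the optimal tubes within the family \eqref{X}.

\begin{theorem}[Existence and uniqueness of optimal tubes]\label{th: existence}
There exist $\ell_0\ge4$ and $\delta>0$ such that the following holds for all $\ell\ge\ell_0$.
\begin{itemize}
\item[1.] The map $p\mapsto E(\mathcal F_p)$ has a unique minimizer $p^{\us}$ in $P$. It has $\lambda_1=\lambda_2=1$, and $\mu^{\us}_\ell:=\mu(p^{\us})$ lies in $(3-\delta,3+\delta)$.
\item[2.] For each $\mu\in[3-\delta,3+\delta]$, this map has a unique minimizer $p^\mu$ in $\{p\in P\,|\ \mu(p)=\mu\}$.
\end{itemize}
\end{theorem}

The tube with parameters $p^{\us}$ is the {\it unstretched} tube of \cite{MMPS,FMPS}, and Property 2 contains \cite[Theorem 3.2]{FMPS}. We write $\mathcal F^*_\mu:=\mathcal F_{p^\mu}$ and let $X$ be the corresponding map \eqref{X}. Stretching means prescribing $\mu\ge\mu^{\us}_\ell$.

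A function $u$ on $\Gamma$ is called {\it periodic} if $u(r+2m,k)=u(r,k)$ for all $(r,k)$. A {\it perturbation} of $\mathcal F^*_\mu$ is a configuration $\tilde{\mathcal F}$ of period $L=m\mu$ with atoms $\tilde X(\xi)=X(\xi)+u(\xi)$, where $u:\Gamma\to\Rz^3$ is periodic. Thus, the $n$ atoms of one period are moved independently. The perturbation is {\it trivial} if $\tilde X$ is the composition of $X$ with an isometry of $\Rz^3$. By $\mathscr P_\eta(\mu)$ we denote the set of perturbations with $|u|\le\eta$.

\begin{theorem}[Local stability]\label{th: local}
Let $\ell_0$ and $\delta$ be suitably chosen in Theorem {\rm\ref{th: existence}}. There exists $\eta>0$ such that, for all $\ell\ge\ell_0$, $m\in\Nz$, and $\mu\in[\mu^{\us}_\ell,3+\delta]$, every nontrivial $\tilde{\mathcal F}\in\mathscr P_\eta(\mu)$ satisfies
\[
E(\tilde{\mathcal F})>E(\mathcal F^*_\mu).
\]
\end{theorem}

This is \cite[Theorem 3.3]{FMPS}, with $\mu^{\rm crit}_\ell=3+\delta$ and $\eta_\ell=\eta$ now independent of $\ell$. We obtain it as a special case of the next result.

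\begin{theorem}[Minimality at fixed bond graph]\label{th: graph}
With the same $\ell_0$ and $\delta$, let $\ell\ge\ell_0$, $m\in\Nz$, and $\mu\in[\mu^{\us}_\ell,3+\delta]$. Let $\tilde{\mathcal F}$ be a nontrivial perturbation of $\mathcal F^*_\mu$ such that $|\tilde X(\xi)-\tilde X(\xi')|$ lies in $[0.9,1.1)$ if $\xi,\xi'$ are neighbors and is at least $1.1$ for all other $\xi\ne\xi'$. Then $E(\tilde{\mathcal F})>E(\mathcal F^*_\mu)$.
\end{theorem}

\section{Existence and stability: Proof of Theorems \ref{th: existence}--\ref{th: graph}}\label{sec: proof}

\noindent\textbf{Atomic energy.}
Let $\mathcal K$ be the compact set of symmetric matrices $G=(G_{ij})_{i,j=0,1,2}$ with $0.9^2\le G_{ii}\le1.1^2$ and $G_{ij}^2\le G_{ii}G_{jj}$. An atom whose bonds have Gram matrix $G\in\mathcal K$ contributes
\begin{equation}\label{W}
W(G):=\frac12\sum_{i}v_2\big(\sqrt{G_{ii}}\big)+\sum_{i<j}v_3\Big(\arccos\frac{G_{ij}}{\sqrt{G_{ii}G_{jj}}}\Big)
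\end{equation}
to \eqref{E}. The function $W$ is continuous, and it is smooth where $G_{ij}^2<G_{ii}G_{jj}$ for all $i\neq j$. We identify its differential $DW(G)$ with a symmetric matrix by means of the product $S:G:=\sum_{i,j}S_{ij}G_{ij}$. The minimum of $W$ is $-3/2$. It is attained only at the Gram matrix $G^\circ$ of the planar honeycomb, whose entries are $1$ on the diagonal and $-1/2$ elsewhere.

\begin{lemma}[Tangent planes]\label{lemma: tangent}
The Hessian $D^2W(G^\circ)$ is positive definite, and $G^\circ$ has a neighborhood $U$ such that
\begin{equation}\label{tangent}
W(G)>W(G^*)+DW(G^*):(G-G^*)\qquad\text{for all } G^*\in U,\ G\in\mathcal K\setminus\{G^*\}.
\end{equation}
\end{lemma}

\noindent\textbf{Stress of the optimal tube.}
We have $E(\mathcal F_p)=n\,\mathcal E_\ell(p)$ with $\mathcal E_\ell(p):=W(G_\ell(p))$. Both $W$ and $G_\ell(p)$ are invariant under exchanging the indices $1$ and $2$. Hence, the {\it stress} at $p$ has the form
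\begin{equation}\label{S}
S:=DW(G_\ell(p))=\begin{pmatrix}a&b&b\\ b&d&c\\ b&c&d\end{pmatrix}.
\end{equation}
The next proposition records all that we need to know about it.

\begin{proposition}[Optimal tubes and their stress]\label{prop: optimal}
There exist $\ell_0\ge4$, $\delta>0$, and a closed ball $B\subset P$, depending only on $v_2$ and $v_3$, such that for $\ell\ge\ell_0$ the assertions of Theorem {\rm\ref{th: existence}} hold, all $p^\mu$ lie in $B$, and $G_\ell(B)\subset U$. Moreover, for $\mu\in[\mu^{\us}_\ell,3+\delta]$ the stress at $p^\mu$ satisfies
\begin{gather}
d=c\cos\frac\pi\ell,\qquad a\lambda_1-2b\sigma=2(c+d)\sigma-2b\lambda_1=:T,\label{equilibrium}\\
T\ge0,\qquad c>0,\qquad b+c>0.\label{signs}
\end{gather}
\end{proposition}

\noindent\textbf{Stress form.}
Let $H$ be the space of real periodic functions on $\Gamma$. From now on, $\sum_\xi$ denotes the sum over the $n$ labels with $0\le r<2m$. For $f,g\in H+\Rz X^1$ we define the symmetric bilinear form
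\[
q(f,g):=\sum_\xi\sum_{i,j}S_{ij}\,D_if(\xi)\,D_jg(\xi),\qquad q(f):=q(f,f).
\]
Note that $S$ itself is not positive semidefinite, for it has the eigenvalue $d-c<0$.

\begin{proposition}[Positivity of the stress form]\label{prop: positive}
Let $\ell\ge4$ and $p\in P$, let $X$ be given by \eqref{X}, and let a matrix $S$ of the form \eqref{S} satisfy \eqref{equilibrium} and \eqref{signs}. Then, for all $f\in H$,
\begin{itemize}
\item[1.] $q(f)\ge0$, with equality if and only if $f\in{\rm span}\{1,X^2,X^3\}$;
\item[2.] $q(X^\nu,f)=0$ for $\nu=1,2,3$.
\end{itemize}
\end{proposition}

These three statements are proved in the next two sections. Theorem \ref{th: existence} is part of Proposition \ref{prop: optimal}, and the other two theorems follow quickly.

\begin{proof}[Proof of Theorem \ref{th: graph}]
Let $G^*=G_\ell(p^\mu)\in U$ and $S=DW(G^*)$, and let $\tilde G(\xi)\in\mathcal K$ be the Gram matrix of the bonds $D_i\tilde X(\xi)$. Since $\sum_\xi S:\tilde G(\xi)=\sum_{\nu=1}^3q(\tilde X^\nu)$, and likewise for $X$, Lemma \ref{lemma: tangent} and Proposition \ref{prop: positive} give
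\begin{align*}
E(\tilde{\mathcal F})-E(\mathcal F^*_\mu)&=\sum_\xi\big(W(\tilde G(\xi))-W(G^*)\big)\ \ge\ \sum_\xi S:(\tilde G(\xi)-G^*)\\
&=\sum_{\nu=1}^3\big(q(X^\nu+u^\nu)-q(X^\nu)\big)=\sum_{\nu=1}^3q(u^\nu)\ \ge\ 0.
\end{align*}
Suppose that the two energies are equal. Then $q(u^\nu)=0$ for each $\nu$, so that $\tilde X=RX+w$ for some $R\in\Rz^{3\times3}$ and $w\in\Rz^3$. Moreover, $\tilde G(\xi)=G^*$ because \eqref{tangent} is strict. Thus, $R$ preserves the scalar products of the three bonds at an atom. As these form a basis of $\Rz^3$, the matrix $R$ is orthogonal and the perturbation is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th: local}]
Since $p^\mu\in B$, the bond lengths of $\mathcal F^*_\mu$ lie in a fixed compact subinterval of $(0.9,1.1)$. All other interatomic distances exceed $1.14$. Hence, for some $\eta>0$ depending only on $B$, Theorem \ref{th: graph} applies to every nontrivial element of $\mathscr P_\eta(\mu)$.
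\end{proof}

\section{Convexity of the atomic energy: Proof of Lemma \ref{lemma: tangent} and Proposition \ref{prop: optimal}}\label{sec: convexity}

\begin{proof}[Proof of Lemma \ref{lemma: tangent}]
The three lengths and three angles in \eqref{W} are smooth coordinates on the space of symmetric matrices near $G^\circ$. In these coordinates the Hessian of $W$ at $G^\circ$ is diagonal, with positive entries $v_2''(1)/2$ and $v_3''(2\pi/3)$. As $DW(G^\circ)=0$, positive definiteness does not depend on the coordinates. Thus, $W$ is strictly convex on an open ball $U'\subset\mathcal K$ around $G^\circ$, which gives \eqref{tangent} for $G,G^*\in U'$.

On the compact set $\mathcal K\setminus U'$ the minimum of $W$ is larger than $-3/2$. On the other hand, as $G^*\to G^\circ$ the right-hand side of \eqref{tangent} tends to $-3/2$, uniformly in $G\in\mathcal K$. It therefore suffices to take $U\subset U'$ small enough.
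\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: optimal}]
\emph{Step I: Choice of the ball.} Define $G_\infty$ and $\mathcal E_\infty$ by replacing $\cos(\pi/\ell)$ with $1$ in \eqref{gram}. As $\sigma,h>0$ on $\overline P$, we have $\mathcal E_\ell\to\mathcal E_\infty$ in $C^2(\overline P)$. The only minimizer of $\mathcal E_\infty$ in $\overline P$ is $p^\circ:=(1,1/2,\sqrt3/2)\in P$, where $G_\infty(p^\circ)=G^\circ$. The differential of $G_\infty$ at $p^\circ$ is injective, as one sees from the entries $\lambda_1^2$, $-\lambda_1\sigma$, and $\sigma^2+h^2$. By Lemma \ref{lemma: tangent} and $DW(G^\circ)=0$, the Hessian $D^2\mathcal E_\infty(p^\circ)$ is then positive definite.

Differentiating \eqref{W}, we find that the off-diagonal entries in \eqref{S} are
\begin{equation}\label{bc}
b=-\frac{v_3'(\alpha)}{2\lambda_1\lambda_2\sin\alpha}=\kappa_1\Big(\frac{2\pi}3-\alpha\Big),\qquad
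c=-\frac{v_3'(\beta)}{2\lambda_2^2\sin\beta}=\kappa_2\Big(\frac{2\pi}3-\beta\Big),
\end{equation}
with factors $\kappa_1,\kappa_2$ which both tend to $v_3''(2\pi/3)/\sqrt3>0$ as $G_\ell(p)\to G^\circ$. We can thus fix a closed ball $B\subset P$ centered at $p^\circ$ and $\ell_0\ge4$ such that, for all $\ell\ge\ell_0$ and $p\in B$,
\[
D^2\mathcal E_\ell(p)\text{ is positive definite},\qquad G_\ell(p)\in U,\qquad 0<\kappa_1\le2\kappa_2.
\]

\emph{Step II: Minimizers.} The infimum of $\mathcal E_\infty$ over $P\setminus{\rm int}\,B$ is larger than $\mathcal E_\infty(p^\circ)$. For $\delta$ small and $\ell_0$ large, we hence have $\frac\mu3p^\circ\in B$ and
\[
\mathcal E_\ell\big(\tfrac\mu3p^\circ\big)<\inf_{P\setminus{\rm int}\,B}\mathcal E_\ell\qquad\text{whenever }|\mu-3|\le\delta,\ \ell\ge\ell_0.
\]
The tube with parameters $\frac\mu3p^\circ$ has minimal period $\mu$, and the constraint $\mu(p)=\mu$ is linear. By strict convexity on $B$, both problems in Theorem \ref{th: existence} have unique solutions, and these lie in ${\rm int}\,B$. Uniform convergence gives $p^{\us}\to p^\circ$ as $\ell\to\infty$, so that $|\mu^{\us}_\ell-3|<\delta$ after enlarging $\ell_0$. Near $p^\circ$ we may use $(\lambda_1,\lambda_2,\alpha)$ as coordinates, in which
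\[
\mathcal E_\ell=\tfrac12v_2(\lambda_1)+v_2(\lambda_2)+2v_3(\alpha)+v_3(\beta)
\]
and $\beta$ depends only on $\alpha$ and $\ell$. Thus, $p^{\us}$ has $\lambda_1=\lambda_2=1$ for $\ell_0$ large. This proves Theorem \ref{th: existence}.

\emph{Step III: Equilibrium.} At $p^\mu$ we have $\nabla\mathcal E_\ell=T\,(2,2,0)$ for a Lagrange multiplier $T$. By the chain rule, $\nabla\mathcal E_\ell(p^\mu)$ is the gradient at $p^\mu$ of
\[
p\mapsto S:G_\ell(p)=a\lambda_1^2-4b\lambda_1\sigma+2(c+d)\sigma^2+2\Big(d-c\cos\frac\pi\ell\Big)h^2,
\]
with $S$ held fixed. Comparing components, we obtain \eqref{equilibrium}.

\emph{Step IV: Signs.} If $\mu=\mu^{\us}_\ell$, then $p^\mu=p^{\us}$ and $T=0$. If $\mu>\mu^{\us}_\ell$, convexity gives
\[
0\ge\mathcal E_\ell(p^{\us})-\mathcal E_\ell(p^\mu)\ge\nabla\mathcal E_\ell(p^\mu)\cdot(p^{\us}-p^\mu)=T(\mu^{\us}_\ell-\mu),
\]
so that $T\ge0$. If $b>0$, then \eqref{equilibrium} yields $2c(1+\cos\frac\pi\ell)\sigma=T+2b\lambda_1>0$, and hence $c>0$. If $b\le0$, we use that $2b/\kappa_1+c/\kappa_2>0$ by \eqref{defect} and \eqref{bc}, whence $c>2|b|\kappa_2/\kappa_1\ge|b|$. In both cases \eqref{signs} holds.
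\end{proof}

\section{Positivity of the stress form: Proof of Proposition \ref{prop: positive}}\label{sec: stress}

We endow $H$ with the scalar product $\langle f,g\rangle:=\sum_\xi f(\xi)g(\xi)$ and introduce the graph Laplacians of the axial and of the zigzag bonds,
\[
A:=-D_0,\qquad Z:=-(D_1+D_2).
\]
Both are symmetric on $H$. Since each bond has two ends, we have
\begin{equation}\label{parts}
\|Af\|^2=2\langle Af,f\rangle,\qquad \|D_1f\|^2+\|D_2f\|^2=2\langle Zf,f\rangle.
\end{equation}

Let $H_0\subset H$ consist of the functions invariant under the shift $k\mapsto k+2$, and let $H_1:=H_0^\perp$. Both $A$ and $Z$ commute with the shift and thus preserve $H_0$ and $H_1$. On each ring, $Z$ has the eigenfunctions $\cos(jk\pi/\ell)$ and $\sin(jk\pi/\ell)$, with eigenvalues $2-2\cos(j\pi/\ell)$, for $j=0,\dots,\ell$. The space $H_0$ corresponds to $j\in\{0,\ell\}$. Consequently,
\begin{equation}\label{gap}
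Z^2=4Z\ \text{ on }H_0,\qquad Z\ge\tau\ \text{ on }H_1,\qquad\text{where }\tau:=2-2\cos\frac\pi\ell\in\Big(0,\frac23\Big).
\end{equation}
Moreover, $f\in H_1$ satisfies $\langle(Z-\tau)f,f\rangle=0$ if and only if it is a linear combination of $X^2$ and $X^3$ on each ring.

\begin{proof}[Proof of Proposition \ref{prop: positive}]
\emph{Step I: Splitting.} By \eqref{equilibrium} we have $c-d=c\tau/2$, and so
\[
\sum_{i,j}S_{ij}D_if\,D_jf=a(Af)^2+2b\,Af\,Zf+c(Zf)^2-\frac{c\tau}2\big((D_1f)^2+(D_2f)^2\big).
\]
Summing and using \eqref{parts}, we get
\begin{equation}\label{q}
q(f)=a\|Af\|^2+2b\langle Af,Zf\rangle+c\,\langle Z(Z-\tau)f,f\rangle.
\end{equation}
In particular, $q(f_0+f_1)=q(f_0)+q(f_1)$ for $f_0\in H_0$ and $f_1\in H_1$, and the two spaces can be treated separately.

Set $\bar c:=(c+d)/2=c(1-\tau/4)>0$. The relations $a\lambda_1=T+2b\sigma$ and $4\bar c\sigma=T+2b\lambda_1$ from \eqref{equilibrium} give
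\begin{equation}\label{det}
a\bar c-b^2=\frac{T}{2\lambda_1}\,(b+2\bar c),\qquad\text{where}\quad b+2\bar c>c\Big(1-\frac\tau2\Big)>c\tau
\end{equation}
by \eqref{signs} and $\tau<2/3$. Hence, the matrix $M:=\big(\begin{smallmatrix}a&b\\ b&\bar c\end{smallmatrix}\big)$ is positive semidefinite. It is definite if $T>0$, whereas for $T=0$ its kernel is spanned by $(\lambda_1,-2\sigma)$.

\emph{Step II: The space $H_0$.} For $f\in H_0$, \eqref{gap} and \eqref{q} yield
\[
q(f)=\sum_\xi\big(a(Af)^2+2b\,Af\,Zf+\bar c\,(Zf)^2\big)\ge0.
\]
If $q(f)=0$, then $(Af,Zf)$ is a multiple of $(\lambda_1,-2\sigma)$ at each $\xi$. In view of $D_1f=D_2f$ and \eqref{axial}, this means that $D_if(\xi)=t(\xi)D_iX^1(\xi)$ for $i=0,1,2$ and some $t(\xi)\in\Rz$. As $D_iX^1\neq0$, the function $t$ takes the same value at both ends of each bond and is therefore constant. Then $f-tX^1$ is constant, and the periodicity of $f$ forces $t=0$. Thus, $q$ vanishes on $H_0$ exactly at the constants.

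\emph{Step III: The space $H_1$.} We complete the square in \eqref{q}. Using $2\langle Af,f\rangle=\|Af\|^2$, we obtain
\begin{equation}\label{square}
q(f)=c\,\Big\|(Z-\tau)f+\frac bcAf\Big\|^2+c\tau\,\langle(Z-\tau)f,f\rangle+\frac{ac-b^2+bc\tau}{c}\,\|Af\|^2.
\end{equation}
The last coefficient is positive. Indeed, $a\ge0$, $c\ge\bar c$, and \eqref{det} imply
\[
ac-b^2+bc\tau\ \ge\ c\tau\Big(\frac T{2\lambda_1}+b\Big)=\frac{2c\bar c\tau\sigma}{\lambda_1}>0.
\]
By \eqref{gap}, all three terms in \eqref{square} are nonnegative for $f\in H_1$. They all vanish if and only if $Af=0$ and $f$ is a linear combination of $X^2$ and $X^3$ on each ring. The axial bonds joining two consecutive rings project onto the vertices of a regular $\ell$-gon, and these span the plane. Hence, $Af=0$ means that the coefficients of the linear combination are the same on all rings. This proves Property 1.

\emph{Step IV: Property 2.} Since $q\ge0$ on $H$ and $q(X^2)=q(X^3)=0$, the cases $\nu=2,3$ follow from the Cauchy-Schwarz inequality. For $\nu=1$, \eqref{axial} and \eqref{equilibrium} give
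\[
q(X^1,f)=T\,\big\langle s,\ D_0f-\tfrac12D_1f-\tfrac12D_2f\big\rangle.
\]
Each bijection $\xi\mapsto\xi_i$ reverses $s$, so that $\langle s,D_if\rangle=-2\langle s,f\rangle$ for $i=0,1,2$. Therefore, $q(X^1,f)=0$.
\end{proof}

\end{document}
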